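\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Smooth numbers with a positive proportion of prescribed digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the $(\log x)^K$-smooth integers below $x=b^n$ with $\delta n$ of their base $b$ digits prescribed. If no Dirichlet $L$-function vanishes in $\Re s>\Theta$, the expected asymptotic formula holds for arbitrary positions whenever $K>1/(1-\Theta)$. By the recent zero-free half-plane $\Re s>7/8$, this covers all $K>8$. Without using any such half-plane, we prove the formula for every $K>1$ when the positions are not concentrated at the two ends, and also for missing digits in a large base. For $K\le1$ no positive proportion of the digits can be prescribed.
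\end{abstract}

\section{Introduction and Statement of Result}

The digits of an integer are expected to be nearly independent of its factorization. One test of this is to fix the digits in an arbitrary set of positions and ask whether a given multiplicatively defined set still contains such an integer.

For the primes, Bourgain \cite{B15} proved that a positive proportion of the binary digits can be fixed, and Swaenepoel \cite{Sw} treated every base. Here we consider the $y$-smooth numbers, that is, the integers with no prime factor above $y$. We take $y=(\log x)^K$. The number $\Psi(x,y)$ of smooth numbers up to $x$ is then only $x^{1-1/K+o(1)}$.

For smooth numbers, the best result we know of is due to Hauck and Shparlinski \cite{HS}. When $K$ exceeds an absolute constant, they prescribe an explicit proportion of the binary digits and obtain a lower bound that is sharp up to a factor $x^{o(1)}$. Their digits must form a single block at a particular place. Cumberbatch \cite{Cu} has counted smooth numbers with missing digits for larger $y$. Arbitrary positions have been treated for smooth polynomials over a finite field, by M\'erai \cite{Me}, but not for integers.

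We prove an asymptotic formula for arbitrary positions. Fix $b\ge2$ and $K>1$, and put $x=b^n$ and $y=(\log x)^K$. Given nonempty sets $D_0,\dots,D_{n-1}\subseteq\{0,\dots,b-1\}$, let
\[
\cA=\Bigl\{m=\sum_{i<n}d_ib^i:\ d_i\in D_i,\ d_{n-1}\ne0,\ (m,b)=1\Bigr\}.
\]
We say that the digits are \emph{prescribed on $I$} if $D_i$ is a single digit for $i\in I$ and contains all digits otherwise. Let $\Theta\ge1/2$ be the supremum of the real parts of the zeros of all Dirichlet $L$-functions.

\begin{thm}\label{thm:first}
Suppose that $K(1-\Theta)>1$. There is $\delta=\delta(b,K)>0$ such that, if the digits are prescribed on any set $I$ with $|I|\le\delta n$, then
\begin{equation}\label{eq:main}
\#\{m\in\cA: m\text{ is $y$-smooth}\}=(1+o(1))\,\mathfrak S\,\frac{\Psi(x,y)}{x}\sum_{m\in\cA}\Bigl(\frac mx\Bigr)^{-1/K}
\end{equation}
as $n\to\infty$, uniformly in $I$ and in the digits. Here
\[
\mathfrak S=\Bigl(1-\frac1K\Bigr)\prod_{p\mid b}\frac{1-p^{1/K-1}}{1-p^{-1}}.
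\]
\end{thm}

The main theorem of the recent preprint \cite{OAI} states that $\Theta\le7/8$. We use that preprint only for the following consequence.

\begin{cor}\label{cor:first}
Let $K>8$, or let $K>2$ and assume the Generalized Riemann Hypothesis. There is $\delta>0$ such that the following hold whenever at most $\delta n$ digits are prescribed, in any positions.
\begin{enumerate}
\item The formula \eqref{eq:main} is valid.
\item For large $n$, some $n^K$-smooth integer of $n$ digits, coprime to $b$, has the prescribed digits, unless the leading digit is prescribed to be $0$ or the last digit is prescribed to share a factor with $b$.
\end{enumerate}
\end{cor}

For the second part, apply the theorem with a slightly smaller $K$.

Zeros enter because $I$ may consist of the highest or the lowest digits. Theorem \ref{thm:first} therefore includes the distribution of smooth numbers in intervals of length $x^{1-\delta}$ and in progressions of modulus about $x^\delta$. Once such positions are excluded, every $K>1$ is allowed.

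\begin{thm}\label{thm:second}
For every $K>1$, the formula \eqref{eq:main} holds uniformly in each of the following cases.
\begin{enumerate}
\item The digits are prescribed on a set $I$ which, for every $j\ge\log_bn$, contains at most $\delta j$ of the lowest $j$ positions and at most $\delta j$ of the highest $j$ positions. Here $\delta=\delta(b,K)>0$.
\item The base satisfies $b\ge b_0(K)$, and each $D_i$ omits at most $b^\delta$ digits. Here $\delta=\delta(K)>0$.
\end{enumerate}
\end{thm}

The range of $K$ in the first part is best possible. Indeed $\Psi(x,\log x)=x^{o(1)}$, so for $K\le1$ there are fewer smooth numbers than patterns on any positive proportion of the positions. We also obtain, for every $K>1$, a statement of the kind proved for large $K$ in \cite{HS}.

\begin{cor}\label{cor:second}
For every $K>1$ there is $c>0$ such that, for all large $n$, some odd $n^K$-smooth integer of $n$ binary digits has at most $(1/2-c)n$ digits equal to $1$.
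\end{cor}

The proofs use the circle method. We first fix all the digits near the two ends, choosing the cuts so that the remaining prescribed positions are sparse next to each cut. Bourgain's method \cite{B15} then shows that the Fourier transform of the digit condition has little mass near fractions of small denominator. After this, any power saving for exponential sums over smooth numbers is enough. Harper's minor arc bound \cite{Har} needs $K>3$, so we derive a bound for $K>1$ from Bourgain's sum-product estimate for general moduli \cite{B08}. Additive combinatorics was applied to these sums earlier by Drappeau and Shparlinski \cite{DS}.

\subsection{Notation}

We write $e(\theta)=e^{2\pi i\theta}$, $\|\theta\|$ for the distance from $\theta$ to $\mathbf Z$, and $\tau$ for the divisor function. The set of $y$-smooth numbers is $\cS$, and
\[
\Psi=\Psi(x,y),\qquad u=\frac{\log x}{\log y},\qquad \gamma=\frac12\Bigl(1-\frac1K\Bigr).
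\]
Implied constants may depend on $b$, $K$ and other fixed parameters, and $n$ is always large. Thus $n\asymp\log x$.

The \emph{height} of $\theta$ at scale $H$ is
\[
Q_H(\theta)=\min_{q\ge1}\bigl(q+H\|q\theta\|\bigr).
\]
Dirichlet's theorem gives $Q_H(\theta)\le2\sqrt H$. Whenever we write $\theta=a/q+\beta$, the denominator $q$ attains this minimum and $|q\beta|=\|q\theta\|$. Then $(a,q)=1$ and $Q_H(\theta)=q(1+H|\beta|)$.

Finally, $L(s,\chi;y)=\prod_{p\le y}(1-\chi(p)p^{-s})^{-1}$. For the character modulo $1$ we write $\zeta(s,y)$, and $\chi_b$ denotes the principal character modulo $b$.

\section{Preliminaries}

Let $\alpha$ be the solution of $\sum_{p\le y}(\log p)/(p^\alpha-1)=\log x$, and let $\phi_2$ be the second derivative of $\log\zeta(s,y)$ at $\alpha$. By Hildebrand and Tenenbaum \cite[Theorems 1 and 2]{HT},
\begin{equation}\label{eq:HT}
\alpha=1-\frac1K+o(1),\qquad\phi_2\asymp\log x\log y,\qquad\Psi\sim\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sqrt{2\pi\phi_2}}.
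\end{equation}
The prime number theorem gives $y^{1-\alpha}\asymp\log x$ and $\log\zeta(\alpha,y)\asymp u$. By Rankin's inequality,
\begin{equation}\label{eq:rankin}
\Psi(v,y)\le v^\alpha\zeta(\alpha,y)\ll(v/x)^\alpha\,\Psi\log x\qquad(v>0).
\end{equation}
Comparing logarithms term by term, we also have
\begin{equation}\label{eq:euler}
|L(\alpha+it,\chi;y)|\le\zeta(\alpha,y)\exp\Bigl(-\sum_{p\le y}\frac{1-\Re\chi(p)p^{-it}}{p^\alpha}\Bigr).
\end{equation}

The density near $v$ of smooth numbers coprime to $b$ will be
\[
\psi(v)=\frac1{2\pi}\int_{-1}^1L(\alpha+it,\chi_b;y)\,v^{\alpha-1+it}\,dt.
\]

\begin{lem}[Local Density]\label{lem:psi}
For $x/2b\le v\le2x$ we have
\[
\frac b{\varphi(b)}\psi(v)=(1+o(1))\,\mathfrak S\,\frac\Psi x\Bigl(\frac vx\Bigr)^{-1/K},\qquad\psi'(v)\ll\frac\Psi{x^2}.
\]
\end{lem}

\begin{proof}
Consider the sum in \eqref{eq:euler} with $\chi=1$. For $|t|\le1/\log y$ it is $\gg t^2\phi_2$. For $1/\log y\le|t|\le1$, a positive proportion of the primes in $(y/2,y]$ have $t\log p$ at distance at least $|t|/10$ from $2\pi\mathbf Z$. The sum is then $\gg u/\log^2y$, so this range is negligible.

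On $\Re s=\alpha$, the third derivative of $\log\zeta(s,y)$ is $\ll\phi_2\log y=o(\phi_2^{3/2})$. Hence, for fixed $w$ and $t=w/\sqrt{\phi_2}$,
\[
x^{it}\zeta(\alpha+it,y)/\zeta(\alpha,y)\to e^{-w^2/2}.
\]
Dominated convergence gives
\[
\psi(v)\sim\prod_{p\mid b}(1-p^{-\alpha})\frac{\zeta(\alpha,y)v^{\alpha-1}}{\sqrt{2\pi\phi_2}},\qquad\psi'(v)\ll\frac{\zeta(\alpha,y)v^{\alpha-2}}{\sqrt{\phi_2}},
\]
and we apply \eqref{eq:HT}.
\end{proof}

\begin{lem}\label{lem:char}
Fix $A\ge1$. Let $\chi$ be a character whose modulus $q\le y^A$ is a power of $b$, and let $|t|\le y^A$. If $\chi$ is nonprincipal or $|t|\ge1$, then $|L(\alpha+it,\chi;y)|\le\zeta(\alpha,y)e^{-cu}$ for some $c=c(K)>0$.
\end{lem}

\begin{proof}
For such moduli, $L(s,\chi)$ has no zero in the region
\[
\Re s>1-c_b(\cL\log\cL)^{-3/4},\qquad\cL=\log\bigl(q(|\Im s|+3)\bigr).
\]
This is due to Iwaniec \cite{Iw}, and to Vinogradov and Korobov for the principal character. Iwaniec's possible exceptional character is real, so its conductor divides $8b$, and it is absorbed in the constant $c_b>0$.

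Fix a smooth function $0\le\Phi\le1$, supported on $[1/2,1]$ and not identically zero, with Mellin transform $\widetilde\Phi$. Use Mellin inversion, truncate at height $y$, and move the contour to $\Re s=1-(\log y)^{-4/5}$. There $(L'/L)(s+it,\chi)\ll\log^2y$, so
\[
\sum_p\chi(p)p^{-it}\Phi(p/y)\log p=\mathbf 1_{\chi\text{ principal}}\;y^{1-it}\widetilde\Phi(1-it)+o(y).
\]
Since $\sup_{|t|\ge1}|\widetilde\Phi(1-it)|<\widetilde\Phi(1)$, the sum in \eqref{eq:euler} is $\gg y^{1-\alpha}/\log y\asymp u$.
\end{proof}

\begin{lem}[Multilinear Sums]\label{lem:bourgain}
For every $\gamma_0>0$ there are $\epsilon_0\in(0,1)$, $\nu_0>0$ and an integer $k_0$ with the following property. Let $q$ be arbitrary, and let $A_1,\dots,A_{k_0}\subseteq\mathbf Z/q\mathbf Z$ satisfy $|A_i|>q^{\gamma_0}$. Suppose that for each $d\mid q$ with $d>q^{\epsilon_0}$, every class modulo $d$ contains fewer than $d^{-\gamma_0}|A_i|$ elements of $A_i$. Then, for $(h,q)=1$,
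\[
\sum_{w_1\in A_1}\cdots\sum_{w_{k_0}\in A_{k_0}}e(hw_1\cdots w_{k_0}/q)\ll q^{-\nu_0}|A_1|\cdots|A_{k_0}|.
\]
\end{lem}

\begin{proof}
This is due to Bourgain \cite{B08}. We quote it from \cite[Lemma 1]{BG}.
\end{proof}

\subsection{Analysis on $F(\theta)$}

In this subsection $D_0,\dots,D_{n'-1}$ are digit sets, $n/2\le n'\le n$, and $H=b^{n'}$. A \emph{window} is a set $W=[j,j+\ell)$ of consecutive positions. It is an \emph{end window} if it contains $0$ or $n'-1$. Put
\[
f_i(\theta)=\frac1{|D_i|}\Bigl|\sum_{d\in D_i}e(d\theta)\Bigr|,\qquad F_W(\theta)=\prod_{0\le i<\ell}f_{j+i}(b^i\theta),\qquad F=F_{[0,n')},
\]
and
\[
\lambda(W)=\sup_\theta\sum_{h\bmod b^\ell}F_W(\theta+h/b^\ell).
\]
Call the position $i$ \emph{open} if $D_i$ contains two consecutive digits. For $0<\eta<1$, the digit sets are \emph{$\eta$-sparse} if every end window $W$ has $\lambda(W)\ll b^{\eta|W|}$ and contains at most $\eta|W|$ positions that are not open.

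\begin{lem}\label{lem:sparse}
There are $\delta=\delta(b,\eta)>0$ and $b_0(\eta)$ such that the digit sets are $\eta$-sparse in each of the following cases.
\begin{enumerate}
\item The digits are prescribed on $I$, and $|I\cap W|\le2\delta|W|$ for every end window $W$.
\item We have $b\ge b_0(\eta)$, and each $D_i$ omits at most $b^{\eta/2}$ digits.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $W$ consists of $W_1$ followed by $W_2$, of lengths $\ell_1$ and $\ell_2$. Then $F_W(\theta)=F_{W_1}(\theta)F_{W_2}(b^{\ell_1}\theta)$. Writing $h=h_2+b^{\ell_2}h_1$ and summing first over $h_1$ gives $\lambda(W)\le\lambda(W_1)\lambda(W_2)$.

A prescribed position has $\lambda=b$. A run of $\ell$ unrestricted positions has $F_W(\theta)\le\min(1,1/(2b^\ell\|\theta\|))$, whence
\[
\lambda(W)\le3+\ell\log b\le Cb^{\eta\ell/2}
\]
for some $C=C(\eta)\ge1$. A window with $t$ prescribed positions therefore has $\lambda(W)\le b^tC^{t+1}b^{\eta|W|/2}$. The first case follows for small $\delta$.

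In the second case every position is open, and $\lambda(\{i\})\le2(3+\log b+b^{\eta/2})\le b^\eta$.
\end{proof}

The hypothesis on end windows is arranged by a discrete form of Riesz's rising sun lemma.

\begin{lem}[Cutting Lemma]\label{lem:cut}
Let $J\ge1$ be an integer, and suppose that $|I\cap[0,j)|\le\delta j$ for all $j\ge J$. Then there is an integer $J_1\in[J,2J]$ with $|I\cap[J_1,J_1+\ell)|\le2\delta\ell$ for all $\ell\ge0$.
\end{lem}

\begin{proof}
Let $J_1$ maximize $g(j)=|I\cap[0,j)|-2\delta j$ over integers $j\ge J$. The required inequality is $g(J_1+\ell)\le g(J_1)$. Also $-2\delta J\le g(J)\le g(J_1)\le-\delta J_1$, so $J_1\le2J$.
\end{proof}

In the next lemma we keep only windows just long enough to separate the fractions involved. This device is due to Bourgain \cite[Lemma 3]{B15}; see also Ha \cite[Lemma 2.6]{Ha}.

\begin{lem}\label{lem:mass}
If the digit sets are $\eta$-sparse, then for all $Q\ge1$,
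\[
\sum_{\substack{h\bmod H\\Q_H(h/H)\le Q}}F(h/H)\ll Q^{4\eta}.
\]
\end{lem}

\begin{proof}
Let $\ell$ be least with $b^\ell\ge3Q^2$. If $2\ell>n'$, the sum is at most $\lambda([0,n'))\ll H^\eta\ll Q^{4\eta}$. Otherwise let $W_1$ and $W_2$ be the lowest and the highest $\ell$ positions. Then
\[
F(h/H)\le F_{W_1}(h/H)\,F_{W_2}(h/b^\ell).
\]
Each $h$ in the sum is within $Q$ of $Ha/q$ for a reduced fraction with $q\le Q$. One fraction accounts for at most $2Q+1\le b^\ell$ consecutive values of $h$. The sum is thus at most
\[
\lambda(W_2)\sum_{a/q\bmod1}\ \max_{|\beta|\le Q/H}F_{W_1}(a/q+\beta).
\]
Since $H\ge9Q^4$, the maxima occur at points spaced by at least $1/(2Q^2)$. Write $F_{W_1}=|g|$, where $g$ is a trigonometric polynomial of degree less than $b^\ell$. By the Sobolev--Gallagher inequality and Bernstein's inequality in $L^1$, the sum over $a/q$ is
\[
\ll Q^2\int_0^1|g|+\int_0^1|g'|\ll b^\ell\int_0^1|g|\le\lambda(W_1).
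\]
Finally $\lambda(W_1)\lambda(W_2)\ll b^{2\eta\ell}\ll Q^{4\eta}$.
\end{proof}

We also need a pointwise bound of the type used in \cite{B15} and \cite{May}.

\begin{lem}\label{lem:point}
Fix $C\ge1$, and let the digit sets be $\eta$-sparse with $\eta\le1/(20C)$. If $\theta=a/q+\beta$ has $Q_H(\theta)\le n^C$ and $q$ divides no power of $b$, then $F(\theta)\le e^{-\sqrt n}$.
\end{lem}

\begin{proof}
Put $R=n^C$ and $\ell=\lceil\log_bR\rceil$. For $i\le n'/2$ we have
\[
\|b^i\theta\|\ge1/R-R/\sqrt H\ge1/(2R).
\]
As long as $\|b^i\theta\|<1/(2b)$, increasing $i$ by one multiplies this quantity by $b$. Hence any $\ell$ consecutive positions below $n'/2$ include one with $\|b^i\theta\|\ge1/(2b)$.

Starting at position $0$, form $\lfloor n'/(4\ell)\rfloor$ consecutive blocks of length $2\ell$. At least half of them contain at most $4\eta\ell$ positions that are not open. In the upper half of such a block, choose $i$ with $\|b^i\theta\|\ge1/(2b)$. The block contains an open position $i-j$ with $0\le j\le4\eta\ell$, and
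\[
\|b^{i-j}\theta\|\ge b^{-j}/(2b)\gg R^{-4\eta}.
\]
At an open position, $f_i(\xi)\le1-\|\xi\|^2/b$. Therefore $-\log F(\theta)\gg n^{1-8\eta C}/\log n$, and $1-8\eta C\ge3/5$.
\end{proof}

\subsection{Analysis on Products}

An \emph{$M$-system} of length $k$ is a family of independent random positive integers $z_1,\dots,z_k$, each uniform on a finite set, such that
\begin{enumerate}
\item[(i)] any product of $j$ of the variables lies in $[M^j,M^{j+1}]$;
\item[(ii)] the product $z=z_1\cdots z_k$ determines $z_1,\dots,z_k$;
\item[(iii)] $\PP(g\mid z)\le Mg^{-\gamma}$ for every integer $g\ge1$.
\end{enumerate}
We take $M$ large in terms of $\gamma$ and $k$. A subfamily is again an $M$-system. Its product $w$ is uniform on its range, and (iii) gives
\begin{equation}\label{eq:system}
\PP(w=g)\le Mg^{-\gamma},\qquad\PP\bigl((w,d)>\sqrt d\bigr)\le\tau(d)Md^{-\gamma/2}.
\end{equation}

Lemma \ref{lem:bourgain} applies only to moduli much smaller than $z$. We use it with the factors of $z$ as moduli to prove a mean value estimate, and deduce from this a bound at general real frequencies.

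\begin{lem}\label{lem:modq}
There are positive integers $k_0$, $L_0$ and a number $\nu>0$, depending only on $\gamma$, such that every $M$-system of length $k$ satisfies
\[
|\EE\,e(hz/q)|\le q^{-\nu}\qquad\text{for }M^{L_0}\le q\le M^{4k/k_0},\quad(h,q)=1.
\]
\end{lem}

\begin{proof}
Take $\epsilon_0,\nu_0,k_0$ from Lemma \ref{lem:bourgain} with $\gamma_0=\gamma/10$, and let $L_0\ge40/(\gamma\epsilon_0)$. For $d\ge M^{20}$ put $j(d)=\lfloor\log d/(4\log M)\rfloor$. A product of $j(d)$ variables lies in $[d^{1/5},d^{3/10}]$.

Write $z=w_0w_1\cdots w_{k_0}$, where $w_1,\dots,w_{k_0}$ are the products of disjoint groups of $j(q)$ variables. By \eqref{eq:system}, outside an event of probability $O(q^{-\gamma/4})$ we have $q'=q/(w_0,q)\ge\sqrt q$. Fix such a $w_0$. Since $w_i<q'$ for $i\ge1$, the residue of $w_i$ is uniform on a set $A_i\subseteq\mathbf Z/q'\mathbf Z$.

Let $d\mid q'$ with $d>q'^{\epsilon_0}$, so that $M\le d^{\gamma/20}$. Split $w_i=w'w''$, where $w'$ is a product of $j(d)$ variables. If $(w'',d)\le\sqrt d$, the congruence $w'w''\equiv\xi\pmod d$ fixes $w'$ to a modulus at least $\sqrt d$, and so determines $w'$. By \eqref{eq:system},
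\[
\PP(w_i\equiv\xi\bmod d)\le\tau(d)Md^{-\gamma/2}+Md^{-\gamma/5}<d^{-\gamma/10}.
\]
The case $d=q'$ also gives $|A_i|>q'^{\gamma/10}$. The fraction $hw_0/q$ has reduced denominator $q'$, so Lemma \ref{lem:bourgain} yields $\EE\,e(hz/q)\ll q^{-\gamma/4}+q^{-\nu_0/2}$.
\end{proof}

Fix an even integer $\rho\ge3/\nu$.

\begin{lem}[Mean Value]\label{lem:mean}
Let $\ell\ge1$ and $t\ge0$ be integers. For an $M$-system of length $(k_0+t)\ell$, the function $G(\theta)=|\EE\,e(\theta z)|$ satisfies
\[
\int_0^1G(\theta)^{t\rho}\,d\theta\le M^{(2L_0-\ell)t}.
\]
\end{lem}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Write $z=az'$, where $a$ is a product of $\ell$ variables, and put $G_1(\theta)=|\EE\,e(\theta z')|$. Then $G(\theta)\le\EE_aG_1(a\theta)$. By Jensen's inequality,
\begin{align*}
\int_0^1G^{t\rho}&\le\EE_a\int_0^1G_1(a\theta)^{(t-1)\rho}G(\theta)^\rho\,d\theta\\
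&=\EE_a\int_0^1G_1(\xi)^{(t-1)\rho}\,\frac1a\sum_{h\bmod a}G\Bigl(\frac{\xi+h}a\Bigr)^\rho d\xi.
\end{align*}
Let $Z$ be an alternating sum of $\rho$ independent copies of $z$. For fixed $a$, the inner average is $\EE[\mathbf 1_{a\mid Z}\,e(\xi Z/a)]$, which is largest at $\xi=0$. Sort the fractions $h/a$ by their reduced denominator $q\le M^{\ell+1}$. Lemma \ref{lem:modq} gives
\[
\sum_{h\bmod a}G(h/a)^\rho\le\sum_{q<M^{L_0}}q+\sum_{q\ge M^{L_0}}q^{-2}\le M^{2L_0}.
\]
Since $a\ge M^\ell$, the induction is complete.
\end{proof}

\begin{lem}\label{lem:product}
There are integers $k\ge200$ and $r\ge1$, depending only on $\gamma$, with the following property. For an $M$-system of length $k$, put $X=M^k$. If $Q_X(\theta)\ge X^{1/8}$, then uniformly for $\Re s\ge0$,
\[
\EE\,z^{-s}e(\theta z)\ll M^{-1/r}.
\]
\end{lem}

\begin{proof}
Let $\ell$ be a large multiple of $9$, and set
\[
k_2=(k_0+\ell)\ell,\qquad k_1=k_2/9,\qquad k=k_1+k_2,\qquad r=\ell\rho.
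\]
Write $z=az'$, where $a$ is a product of $k_1$ variables. Two distinct values $a,a'$ have $|a-a'|\le M^{k_1+1}\le X^{1/8}/2$. The hypothesis on the height then gives
\[
\|(a-a')\theta\|\ge X^{-7/8}/2\ge M^{-k_2}.
\]

Let $g(\xi)=\EE\,z'^{-s}e(\xi z')$. The frequencies of $g^{r/2}$ lie in $[0,rM^{k_2+1}]$. As $r$ is even, removing the coefficients $z'^{-s}$ can only increase $\int|g|^r$. The large sieve and Lemma \ref{lem:mean} with $t=\ell$ give
\[
\sum_a|g(a\theta)|^r\ll M^{k_2+1}\int_0^1|g|^r\le M^{1+(k_0+2L_0)\ell}.
\]
Each value of $a$ has probability at most $M^{1-\gamma k_1}$. Hence
\[
|\EE\,z^{-s}e(\theta z)|^r\le\EE_a|g(a\theta)|^r\ll M^{2+(k_0+2L_0)\ell-\gamma\ell^2/9}.
\]
The exponent is below $-1$ once $\ell$ is large.
\end{proof}

\subsection{Analysis on $S(\theta)$}

For $v\le x$, put $S(\theta)=\sum_{m\in\cS,\ m\le v}e(\theta m)$.

\begin{prop}\label{prop:minor}
For every $K>1$ there are $0<c\le1\le C$, depending only on $K$, such that for all real $\theta$ and all $v\le x$,
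\[
S(\theta)\ll\Psi\,(\log x)^C\,Q_x(\theta)^{-c}.
\]
\end{prop}

\begin{proof}
Write $Q=Q_x(\theta)$ and $\theta=a/q+\beta$. Take $k$ and $r$ from Lemma \ref{lem:product}, and put
\[
X=\begin{cases}Q^4&\text{if }Q\le x^{1/7},\\x^{99/100}&\text{if }Q>x^{1/7},\end{cases}\qquad M=X^{1/k}\ge Q^{1/k}.
\]
We may assume $M\ge y^{2k+4}$, since otherwise the claim is trivial for large $C$. As $XM\le x^{199/200}$, the terms up to $XM$ contribute $O(\Psi x^{-\gamma/200}\log x)$ by \eqref{eq:rankin}, and may be added or removed freely.

\emph{Factorization.} List the prime factors of a smooth number above $XM$ in decreasing order, with multiplicity. Let $z_1$ be the shortest initial product that is at least $M$. Remove it, and repeat to get $z_2,\dots,z_k$. Since $M\le z_i<My$, this is possible, and the number becomes $z_1\cdots z_km$ with $m\le x/X$.

Let $p_i$ be the least prime factor of $z_i$, and put $p_0=y$. Fix $p_1,\dots,p_k$, in one of at most $y^k$ ways. Then $z_i$ ranges over the $p_{i-1}$-smooth integers in $[M,Mp_i)$ with least prime factor $p_i$, and $m$ ranges over the $p_k$-smooth integers up to $x/X$. The only condition linking these variables is $zm\le v$, where $z=z_1\cdots z_k$.

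Let $N$ be the number of tuples $(z_1,\dots,z_k,m)$ with that condition dropped. They have distinct smooth products, all at most $xy^k$. So, with the $z_i$ uniform and independent, \eqref{eq:rankin} gives
\begin{equation}\label{eq:N}
N\,\PP(g\mid z)\le\Psi(xy^k/g,y)\ll\Psi y^kg^{-\gamma}\log x.
\end{equation}
The choices of $p_1,\dots,p_k$ with $N\le\Psi M^{-1/2}$ contribute at most $y^k\Psi M^{-1/2}$ in all. For the other choices, \eqref{eq:N} shows that $z_1,\dots,z_k$ form an $M$-system.

\emph{The height of $m\theta$.} We claim that $Q_X(m\theta)\ge X^{1/8}$ after a few $m$ are discarded. If $Q>x^{1/7}$, this holds for all $m$, because every $q'\ge1$ satisfies
\[
Q\le q'm+x\|q'm\theta\|\le x^{1/100}\bigl(q'+X\|q'm\theta\|\bigr).
\]

If $Q\le x^{1/7}$, discard those $m$ with $m<x/(XMQ^{1/10})$ or $(m,q)>Q^{1/10}$. The corresponding numbers $zm$ are below $x/Q^{1/10}$, or are multiples of a divisor of $q$ exceeding $Q^{1/10}$. By \eqref{eq:rankin}, they contribute $O(\tau(q)\Psi Q^{-\gamma/10}\log x)$, and here $q\le Q$.

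Take any other $m$, and any $q'<Q^{1/2}=X^{1/8}$. Then $|q'm\beta|\le Q^{-5/2}/q\le1/(2q)$. If $q\nmid q'm$, it follows that $X\|q'm\theta\|\ge X/(2q)\ge Q$. If $q\mid q'm$, then $q'\ge qQ^{-1/10}$ and
\[
q'+X\|q'm\theta\|=q'(1+Xm|\beta|)\ge\frac{q(1+x|\beta|)}{MQ^{1/5}}=\frac{Q^{4/5}}M\ge Q^{1/2}.
\]
This proves the claim.

\emph{Conclusion.} Fix $m$, and put $V=\lfloor v/m\rfloor+1/2$ and $\sigma=1/\log x$. Perron's formula gives
\[
\mathbf 1_{zm\le v}=\frac1{2\pi i}\int_{\sigma-ix^3}^{\sigma+ix^3}\Bigl(\frac Vz\Bigr)^s\frac{ds}s+O(1/x).
\]
By Lemma \ref{lem:product}, $\EE\,\mathbf 1_{zm\le v}\,e(\theta mz)\ll M^{-1/r}\log x$. Now sum over $m$ and the $p_i$, using \eqref{eq:N} with $g=1$. The total is $O(\Psi y^{2k}M^{-1/r}\log^2x)$. All the contributions have the required form.
\end{proof}

\section{Proof of Theorem \ref{thm:first}}

For $J_1,J_2\ge1$, a \emph{box} of shape $(J_1,J_2)$ is the set of all $n$-digit integers with given lowest $J_1$ digits and given highest $J_2$ digits. We require the leading digit to be nonzero and the last digit to be coprime to $b$. With $B=b^{J_1}$ and $H=b^{n-J_1-J_2}$, a box has the form
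\[
\cB=\{m_0+Bk:0\le k<H\}=\{m\in\cJ:m\equiv m_0\bmod B\},
\]
where $\cJ\subseteq[x/b,x)$ is an interval of length $BH$. Define
\[
T(\theta)=\sum_{0\le k<H}\mathbf 1_\cS(m_0+Bk)\,e(k\theta)=\frac1B\sum_{j\bmod B}\ \sum_{m\in\cS\cap\cJ}e\Bigl(\frac{\theta+j}B(m-m_0)\Bigr).
\]
Since $\|q\theta\|\le B\|q(\theta+j)/B\|$ and $BH\le x$, we have $Q_x((\theta+j)/B)\ge Q_H(\theta)$. Proposition \ref{prop:minor} gives
\begin{equation}\label{eq:T}
T(\theta)\ll\Psi\,n^C\,Q_H(\theta)^{-c}.
\end{equation}

We first reduce \eqref{eq:main} to two properties of boxes. This step is valid for every $K>1$.

\begin{prop}\label{prop:reduce}
Let $J=J(n)$ be an integer with $\log_bn\le J\le n/10$. Suppose that the following hold, for some constants $0<c_1\le1\le C_1$.
\begin{enumerate}
\item[(A)] For each fixed $A$, every box with $J\le J_1,J_2\le2J+A\log n$ has
\[
T(0)=\bigl(1+O(1/n)\bigr)\frac b{\varphi(b)}\psi(m_0)H.
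\]
\item[(B)] Every box with $J\le J_1,J_2\le2J$ has, for all $\theta$,
\[
T(\theta)\ll n^{C_1}Q_H(\theta)^{-c_1}H\Psi/x.
\]
\end{enumerate}
Then there are $\eta=\eta(c_1,C_1)>0$ and $\delta=\delta(b,\eta)>0$ such that \eqref{eq:main} holds in each of the following cases.
\begin{enumerate}
\item The digits are prescribed on $I$, and $|I\cap[0,j)|\le\delta j$ and $|I\cap[n-j,n)|\le\delta j$ for all $j\ge J$.
\item We have $b\ge b_0(\eta)$, and each $D_i$ omits at most $b^{\eta/2}$ digits.
\end{enumerate}
\end{prop}

\begin{proof}
Put $C_2=(2C_1+2)/c_1$, $R=n^{C_2}$ and $\eta=\min(c_1/8,1/(20C_2))$. Take $\delta$ and $b_0$ from Lemma \ref{lem:sparse}. In the first case, choose $J_1,J_2\in[J,2J]$ by applying Lemma \ref{lem:cut} to $I$ and to its reflection $n-1-I$. In the second case, take $J_1=J_2=J$. By Lemma \ref{lem:sparse}, the digit sets in the middle positions $[J_1,n-J_2)$ are $\eta$-sparse. Let $F$ be the function attached to them, and let $\cA'\subseteq[0,H)$ be the set of integers that they define.

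The set $\cA$ is a disjoint union of sets $m_0+B\cA'$, one in each box of shape $(J_1,J_2)$ that meets $\cA$. By orthogonality, the number of smooth elements of $m_0+B\cA'$ is
\begin{equation}\label{eq:count}
\frac{|\cA'|}H\Bigl(T(0)+O\Bigl(\sum_{0<h<H}F(h/H)\,|T(h/H)|\Bigr)\Bigr).
\end{equation}
By (A) and Lemma \ref{lem:psi}, $T(0)\asymp H\Psi/x$. Write $\theta=h/H=a/q+\beta$, and divide the sum into three parts.

Suppose first that $Q_H(\theta)>R$. By (B) and Lemma \ref{lem:mass}, applied to dyadic ranges of the height, these terms contribute
\[
\ll T(0)\,n^{C_1}R^{4\eta-c_1}\le T(0)/n.
\]

Suppose next that $Q_H(\theta)\le R$ and that $q$ divides no power of $b$. There are $O(R^3)$ such terms. By Lemma \ref{lem:point} they contribute $O(T(0)R^3e^{-\sqrt n})$.

In the remaining terms, $Q_H(\theta)\le R$ and $q\mid b^j$, where $j=\lceil\log_2(nR)\rceil$. Divide $\cB$ into boxes of shape $(J_1+j,J_2+j)$. On each of these, $e(k\theta)$ is constant up to $O(|\beta|Hb^{-j})=O(1/n)$. By Lemma \ref{lem:psi}, $\psi$ varies on $\cJ$ by a factor $1+O(b^{-J_2})=1+O(1/n)$. So by (A), the proportion of smooth numbers in each smaller box is $(1+O(1/n))T(0)/H$. As $0<h<H$, we get
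\[
T(\theta)=\frac{T(0)}H\sum_{0\le k<H}e(hk/H)+O(T(0)/n)\ll T(0)/n.
\]
By Lemma \ref{lem:mass}, these terms contribute $\ll T(0)R^{4\eta}/n\le T(0)n^{-4/5}$.

Thus \eqref{eq:count} equals $(1+o(1))|\cA'|\,\psi(m_0)\,b/\varphi(b)$. Since $m\sim m_0$ throughout $\cB$, Lemma \ref{lem:psi} and summation over the boxes give \eqref{eq:main}.
\end{proof}

For the rest of this section, assume $K(1-\Theta)>1$. The next lemma follows the treatment of $L(s,\chi;y)$ given under the Generalized Riemann Hypothesis by Lagarias and Soundararajan \cite{LS}.

\begin{lem}\label{lem:zero}
There is $\epsilon=\epsilon(K)\in(0,1)$ such that the following hold for $1\le v\le x$.
\begin{enumerate}
\item If $\chi$ is nonprincipal of modulus at most $x$, then $\sum_{m\in\cS,\,m\le v}\chi(m)\ll\Psi x^{-\epsilon}$.
\item We have $\#\{m\in\cS:m\le v,\ (m,b)=1\}=P(v)+O(\Psi x^{-\epsilon})$, where $P$ is a smooth function with
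\[
|P'(v)|+v|P''(v)|\ll n^{2K+1}\Psi x^{-\alpha}v^{\alpha-1}.
\]
For $v\ge x/b$, moreover, $P'(v)=(1+O(1/n))\psi(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\Theta<\sigma_1<\sigma_2<\sigma<1-1/K$. Let $\chi$ have modulus $q$, and put $\cL=\log(q(|t|+2))$. Suppose that $\chi$ is nonprincipal, or that $\chi=\chi_b$ and $|t|\ge y$.

For $2\le w\le y$, apply Perron's formula to $-(L'/L)(s+it,\chi)$, truncated at height $w/2$, and move the contour to $\Re s=\sigma_1$. No pole is crossed, and $L'/L\ll\cL+\log w$ on the new contour. Hence
\[
\sum_{p\le w}\chi(p)p^{-it}\log p\ll w^{\sigma_2}\cL.
\]
Estimate the primes up to $\cL$ trivially and the others by partial summation. Higher prime powers contribute $O(1)$, as $\sigma>1/2$. For $\sigma\le\Re s\le2$ and $\Im s=t$, this gives
\begin{equation}\label{eq:logL}
\log|L(s,\chi;y)|\ll\cL^{1-\sigma}+\cL^{1+\sigma_2-\sigma}.
\end{equation}
In particular $|L(s,\chi;y)|\le x^{o(1)}$ when $q\le x$ and $|t|\le x^4$.

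Now apply Perron's formula to $L(s,\chi;y)$ on $\Re s=2$, truncated at height $x^4$, with error $O(1)$. For nonprincipal $\chi$, move the contour to $\Re s=\sigma$. The result is at most $x^{\sigma+o(1)}$, which is $O(\Psi x^{-\epsilon})$ for small $\epsilon$.

For $\chi_b$, do the same in the range $|t|\ge y$. What remains is
\[
P(v)=\frac1{2\pi i}\int L(s,\chi_b;y)\,v^s\,\frac{ds}s,
\]
taken along the polygonal path through $\sigma-iy$, $\alpha-iy$, $\alpha+iy$ and $\sigma+iy$. On the horizontal segments, \eqref{eq:logL} gives $|L|\le y^{O(1)}$, whereas $\log\zeta(\alpha,y)\asymp u$. So $|L|\le\zeta(\alpha,y)$ on the whole path, and the bounds for $P'$ and $P''$ follow from \eqref{eq:rankin}.

Finally, the part of the path with $|t|\le1$ contributes $\psi(v)$ to $P'(v)$. On the rest, $|L|\le\zeta(\alpha,y)e^{-c'u}$ for some $c'>0$, by Lemma \ref{lem:char} and the bound on the horizontal segments. This proves the last assertion.
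\end{proof}

Let $c$ be as in \eqref{eq:T}, and put $\kappa=\epsilon c/100$ and $J=\lceil\kappa n\rceil$. Every set $I$ with $|I|\le\delta\kappa n$ falls under the first case of Proposition \ref{prop:reduce}. It remains to check (A) and (B).

For (A), orthogonality of characters and Lemma \ref{lem:zero} give
\[
T(0)=\frac1{\varphi(B)}\int_\cJ P'(v)\,dv+O(\Psi x^{-\epsilon}).
\]
Since $B/\varphi(B)=b/\varphi(b)$ and $H\ge x^{1-5\kappa}$, property (A) follows from Lemma \ref{lem:psi}.

In (B) we have $B\ll x^{2\kappa}$ and $x/H\ll x^{4\kappa}$. Let $Q=Q_H(\theta)$. If $Q\ge x^{8\kappa/c}$, then \eqref{eq:T} gives
\[
T(\theta)\ll n^CQ^{-c/2}H\Psi/x.
\]
So assume $Q<x^{8\kappa/c}$. Then
\begin{equation}\label{eq:error}
Q^2B\Psi x^{-\epsilon}\ll Q^{-1}H\Psi/x.
\end{equation}
Write $\theta=a/q+\beta$, so that
\[
T(\theta)=\sum_{m\in\cS\cap\cJ}\vartheta(m)\,e\Bigl(\frac{\beta(m-m_0)}B\Bigr),\qquad\vartheta(m)=\mathbf 1_{m\equiv m_0\bmod B}\;e\Bigl(\frac{a(m-m_0)}{qB}\Bigr).
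\]

Let $\omega$ be a unit modulo $qB$. The numbers of smooth $m\le v$ in the classes $r$ and $\omega r$ modulo $qB$ differ by $O(\Psi x^{-\epsilon})$. To see this, divide by $(r,qB)$ and use the first part of Lemma \ref{lem:zero}; both counts are zero if $(r,qB)\notin\cS$. By partial summation, we may therefore replace $\vartheta(m)$ by the average $\vartheta^*(m)$ of $\vartheta(\omega m)$ over all units $\omega$, with error $O(Q^2B\Psi x^{-\epsilon})$.

To compute $\vartheta^*$, write $q=q_0q_1$, where $(q_0,b)=1$ and $q_1$ divides a power of $b$. Then
\[
\frac a{qB}=\frac{a_0}{q_0}+\frac{a_1}{q_1B},\qquad(a_0,q_0)=(a_1,q_1)=1,
\]
and the average factors. The factor modulo $q_1B$ is
\[
\frac{\mathbf 1_{(m,b)=1}}{\varphi(q_1B)}\sum_{k\bmod q_1}e(a_1k/q_1),
\]
which vanishes unless $q_1=1$. When $q_1=1$, the other factor comes from a Ramanujan sum, and
\[
\vartheta^*(m)=e(-a_0m_0/q)\,\frac{\mathbf 1_{(m,b)=1}}{\varphi(B)\varphi(q)}\sum_{g\mid(q,m)}g\,\mu(q/g).
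\]

Only smooth $g$ occur, and they are coprime to $b$. For each of them, the second part of Lemma \ref{lem:zero} gives
\[
\sum_{\substack{m\in\cS\cap\cJ\\g\mid m,\ (m,b)=1}}e(\beta m/B)=\int_{\cJ/g}P'(v)\,e(\beta gv/B)\,dv+O(Q\Psi x^{-\epsilon}).
\]
Estimating trivially or integrating by parts, we find that the integral is
\[
\ll n^{2K+1}\,\frac{BH\Psi}x\cdot\frac{g^{-\alpha}}{1+H|\beta|}.
\]
Also $\varphi(q)^{-1}\sum_{g\mid q}g^{1-\alpha}\ll q^{-\gamma}$. Summing over $g$ and using \eqref{eq:error}, we obtain
\[
T(\theta)\ll n^{2K+1}Q^{-\gamma}H\Psi/x.
\]
This proves (B), and with it Theorem \ref{thm:first}.

\section{Small Values of $K$ and Proof of Theorem \ref{thm:second}}

Now let $K>1$ be arbitrary, and take $J=\lceil\log_bn\rceil$. A box with $J_1,J_2\le2J$ has $x/H\ll n^4$. So \eqref{eq:T} gives (B) with $c_1=c$ and $C_1=C+4$. These exponents, and hence $\eta$, depend only on $K$.

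For the boxes in (A), both $B$ and $x/H$ are bounded by a fixed power of $n$. Put $\Delta=BH/n$. Let $V$ be a smooth majorant or minorant of $\mathbf 1_\cJ$, with values in $[0,1]$, which differs from $\mathbf 1_\cJ$ only within $\Delta$ of the endpoints and has $V''\ll\Delta^{-2}$. Its Mellin transform satisfies
\[
\widetilde V(\alpha+it)\ll x^\alpha\min\Bigl(1,\frac{x^2}{\Delta^2t^2}\Bigr),
\]
and we have
\[
\sum_{\substack{m\in\cS\\m\equiv m_0\bmod B}}V(m)=\frac1{\varphi(B)}\sum_{\chi\bmod B}\frac{\overline\chi(m_0)}{2\pi}\int_{-\infty}^\infty L(\alpha+it,\chi;y)\,\widetilde V(\alpha+it)\,dt.
\]
By Lemma \ref{lem:psi}, the principal character with $|t|\le1$ contributes
\[
\frac1{\varphi(B)}\int V(v)\psi(v)\,dv=\bigl(1+O(1/n)\bigr)\frac b{\varphi(b)}\psi(m_0)H.
\]
For the rest, fix a large $A'$. Use Lemma \ref{lem:char} when $|t|\le y^{A'}$, and $|L|\le\zeta(\alpha,y)$ otherwise. By \eqref{eq:rankin}, the total is
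\[
\ll\Psi\log x\,\bigl(y^{A'}e^{-c'u}+(x/\Delta)^2y^{-A'}\bigr)\ll\frac{H\Psi}{nx},
\]
where $c'>0$. This proves (A), and Theorem \ref{thm:second} follows from Proposition \ref{prop:reduce}.

\begin{proof}[Proof of Corollary \ref{cor:second}]
Take $b=2$, so that $y\le n^K$, and take $\delta\le1$ from the first part of Theorem \ref{thm:second}. Prescribe zeros on a set $I_0\subseteq[n/4,3n/4)$ of $\lfloor\delta n/8\rfloor$ positions, and choose $m$ uniformly among the smooth elements of $\cA$.

For large $n$, the theorem still applies after any two further positions $i,i'\in[1,n-\sqrt n]\setminus I_0$ are prescribed. Changing these two digits changes $(m/x)^{-1/K}$ by a factor $1+o(1)$. Hence each of their four values has probability $1/4+o(1)$, uniformly in $i$ and $i'$. By Chebyshev's inequality, $m$ has $(n-|I_0|)/2+o(n)$ digits equal to $1$ with probability $1-o(1)$. We may take $c=\delta/20$.
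\end{proof}

\end{document}
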